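\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\PT}{\partial_\theta}
\newcommand{\tp}{\intercal}
\newcommand{\ep}{\epsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\bj}{\mathbf{j}}

\begin{document}

\title{Sharp sampling conditions for efficient drift estimation in ergodic backward SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We estimate a drift parameter from $n$ observations at mesh $h_n$ when the volatility is unobserved, is nonparametric, and may enter the drift. Ogihara and Stadje obtained an efficient estimator under the condition $n^3h_n^5\to0$. We show that, under their other assumptions, a bias-corrected estimator is efficient as soon as $nh_n^2\to0$. This condition is also necessary, whatever the estimator, even for an analytic driver and an It\^o volatility. If the driver is affine in the variance, or if it is smooth and the leverage is regular, the sharp condition is $nh_n^3\to0$. For inputs of H\"older regularity $\alpha\le1/2$ it is $nh_n^{1+2\alpha}\to0$.

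\section{Introduction}

This paper asks how coarsely an ergodic backward SDE can be sampled without loss in the estimation of its drift parameter. The processes $X$ and $Y$ are observed at the times $0,h_n,\dots,nh_n$, and
\begin{equation}\label{model}
dY_t=\psi(X_t,Z_t,\theta)\,dt+V_t\,dW_t,\qquad Z_t=V_tV_t^\tp .
\end{equation}
The driver $\psi$ is known, while $V$ is neither observed nor modelled.

For a parametric diffusion, the Euler quasi-likelihood is efficient when $nh_n^2\to0$ (Yoshida (2011)). Expansions of the transition law relax this to $nh_n^p\to0$ for any $p$ (Kessler (1997), Uchida and Yoshida (2012)). For (\ref{model}), Ogihara and Stadje (2024) inserted a local realized covariance into the quasi-likelihood. They proved asymptotic normality with the efficient variance when $n^3h_n^5\to0$, and attributed this stronger condition to the need to estimate $Z$. We know of no later improvement.

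We find the exact condition: it is $nh_n^2\to0$. For $h_n=n^{-a}$, the range $a>3/5$ thus becomes $a>1/2$, and in contrast with the parametric case no method can go further. With more structure the range becomes $a>1/3$, which is again optimal.

Our estimator expands the driver around a past estimate of $Z$ and evaluates the expansion on subsequent squared increments. This adapts Taylor expansion with sample splitting, known for independent data; see Jiao and Han (2017) and Koltchinskii and Li (2023). Other bias corrections for volatility functionals, on a fixed time interval, are due to Jacod and Rosenbaum (2013) and Li, Liu and Xiu (2019).

For necessity we construct two It\^o volatilities that generate almost the same discrete data. One has a hidden component. The other is of GARCH type and follows the Kalman forecast of the first. A nonlinear driver turns the hidden component into a shift of $\theta$ of order up to $\sqrt{h_n}$. Related work includes Nelson (1990) and Wang (2002) on GARCH and stochastic volatility, and Kim and Wang (2016) on embedding GARCH in an It\^o process. We also use the idea of transporting a prior to a posterior, as in the filter of Yang, Mehta and Meyn (2013).

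Section~\ref{se:main} states the results, Section~\ref{se:ex} gives examples, and Section~\ref{se:proofs} contains the proofs.

\section{Main results}\label{se:main}

Let $W$ be a Wiener process for a right-continuous filtration $(\F_t)$, and let $X$ and $V$ be continuous adapted processes. Let the $d_Y$-dimensional process $Y$ satisfy (\ref{model}) with $\theta=\theta_0\in\Theta$. The $d_X$-dimensional process $X$ may contain $Y$, so drivers depending on $Y$ are included. Put
\[
U=(X,Z),\qquad M_t=\int_0^tV_s\,dW_s,\qquad h=h_n,\qquad t_i=ih,\qquad T=nh .
\]
We observe $(X_{t_i},Y_{t_i})_{i\le n}$, where $h\to0$ and $T\to\infty$. The set $\Theta\subset\R^d$ is bounded and open. It is assumed to admit Sobolev's inequality $\sup_\Theta|f|\le C_s(\|f\|_{L^s(\Theta)}+\|\PT f\|_{L^s(\Theta)})$ for $s>d$.

Write $\Delta_iY=Y_{t_{i+1}}-Y_{t_i}$ and $c_n=\lceil h^{-1/2}\rceil$, and set
\[
S_i=\frac{\Delta_iY\Delta_iY^\tp}{h},\qquad \hat Z_i=\frac1{c_n}\sum_{j=i-c_n}^{i-1}S_j,\qquad \hat U_i=(X_{t_i},\hat Z_i).
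\]
For an order $K\in\{1,3\}$, define
\[
\hat\psi_i(\theta)=\psi(\hat U_i,\theta)+\sum_{k=1}^K\frac1{k!}\,\partial_z^k\psi(\hat U_i,\theta)\big[S_i-\hat Z_i,\dots,S_{i+k-1}-\hat Z_i\big].
\]
With sums over those $i\in\{c_n,\dots,n-3\}$ for which $\det\hat Z_i>0$, let
\begin{align*}
H_n(\theta)&=\sum_i\psi(\hat U_i,\theta)^\tp\hat Z_i^{-1}\Big(\Delta_iY-\frac h2\psi(\hat U_i,\theta)\Big),\\
G_n(\theta)&=\sum_i\PT\psi(\hat U_i,\theta)^\tp\hat Z_i^{-1}\big(\Delta_iY-h\hat\psi_i(\theta)\big).
\end{align*}
Let $\bar\theta_n$ maximize $H_n$ on $\bar\Theta$. Our estimator $\hat\theta_n$ is a zero of $G_n$ nearest to $\bar\theta_n$, and equals $\bar\theta_n$ if there is no zero.

Let $\PP$ be the set of positive definite $d_Y\times d_Y$ matrices, and $\PP_\delta=\delta I+\PP$. We write $\|\cdot\|_q$ for the $L^q(P)$ norm. Fix $\alpha\in(0,1/2]$, $r\ge1$ and $q$ such that
\[
q\ge\max(16,\,4+2/\alpha),\qquad q>2(K+1)d .
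\]
\begin{description}
\item[Assumption (A1).] $\sup_t\|Z_t^{-1}\|<\infty$ almost surely, $\|(1+|U_t|)^r\|_q\le C$, and $\|U_t-U_s\|_q\le C|t-s|^\alpha$.
\item[Assumption (A2).] For $l\le3$, the derivatives $\partial_u^k\PT^l\psi$ with $k\le2$ and $\partial_z^k\PT^l\psi$ with $k\le K+1$ are continuous on $\R^{d_X}\times\PP\times\bar\Theta$. For each $\delta>0$ they are bounded by $C_\delta(1+|u|)^r$ when $z\in\PP_\delta$. Here $u=(x,z)$.
\item[Assumption (A3).] There is a probability measure $\pi$ such that, for every bounded Lipschitz $f$, $t^{-1}\int_0^tf(U_s)ds\overset{P}\to\int f\,d\pi$ as $t\to\infty$.
\item[Assumption (A4).] If $\theta\in\bar\Theta$ and $\psi(\cdot,\theta)=\psi(\cdot,\theta_0)$ on ${\rm supp}\,\pi$, then $\theta=\theta_0$. The matrix $\Gamma=\int\PT\psi(u,\theta_0)^\tp z^{-1}\PT\psi(u,\theta_0)\,\pi(du)$ is positive definite.
\end{description}

\begin{theorem}[Asymptotic normality]\label{th1}
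Let $K=1$. Assume (A1)--(A4) and $nh_n^{1+2\alpha}\to0$. Then
\begin{equation}\label{clt}
\sqrt{T}(\hat\theta_n-\theta_0)=\frac{\Gamma^{-1}}{\sqrt T}\int_0^T\PT\psi(U_t,\theta_0)^\tp Z_t^{-1}dM_t+o_P(1)\overset{d}\to N(0,\Gamma^{-1}).
\end{equation}
\end{theorem}

The integral in (\ref{clt}) is the score of a continuous record. As in Ogihara and Stadje (2024), we call an estimator with this limit law efficient; for diffusions, $\Gamma^{-1}$ is the bound of Gobet (2002).

For coarser sampling we use two further conditions, for $0<t-s\le1$.
\begin{description}
\item[Assumption (A5).] $\|E[U_t-U_s|\F_s]\|_q\le C(t-s)$.
\item[Assumption (A6).] $\|E[(M_t-M_s)^{\otimes2}\otimes(Z_t-Z_s)|\F_s]\|_{q/4}\le C(t-s)^2$.
\end{description}

\begin{theorem}[Coarser sampling]\label{th2}
Assume (A1)--(A5) with $\alpha=1/2$, and $nh_n^3\to0$. Then (\ref{clt}) holds in each of the following cases:
(i) $K=1$ and $\psi$ is affine in $z$; (ii) $K=3$ and (A6) holds.
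\end{theorem}

\begin{remark}\label{rem}\rm
The hypotheses of Theorem 2.2 of Ogihara and Stadje (arXiv version) imply (A1)--(A5) with $K=1$, $\alpha=1/2$ and $q=p/r$. Indeed, they require $p/r>\max(4d,16)$, and their bounds on $V$ pass to $Z$ by expanding $V_tV_t^\tp-V_sV_s^\tp$. If $\psi$ depends on $Y$, append $Y$ to $X$; the drift of $Y$ is bounded in $L^{p/r}$. Thus Theorem~\ref{th1} replaces $n^3h_n^5\to0$ by $nh_n^2\to0$ with no additional assumption. It does not even use (A5).
\end{remark}

We turn to necessity. Let $d_Y=3$, $X=Y$, $\Theta=(-1,1)$ and
\begin{equation}\label{driver}
\psi(y,z,\theta)=-y+(0,\,0,\,\theta+\cos z_{12})^\tp .
\end{equation}
Let $\mathcal M$ be the class of models with this driver in which (A3) holds, $\Gamma=1$, $Z_t\ge\frac23I$, and $V$ is an It\^o process. We also require that $Y$, $V$ and the drift and diffusion coefficients of $V$ be bounded in every $L^p$, uniformly in time. These models do not depend on $n$. They satisfy (A1)--(A5) with $\alpha=1/2$. They also satisfy the assumptions of Ogihara and Stadje for every $p$, with ergodicity understood as in (A3).

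\begin{theorem}[Necessity of $nh_n^2\to0$]\label{th3}
Let $(\tilde\theta_n)$ be any sequence of estimators.
\begin{enumerate}
\item[(a)] If $nh_n^2\not\to0$, there is a model in $\mathcal M$ in which $\sqrt T(\tilde\theta_n-\theta_0)$ does not converge in law to $N(0,1)$.
\item[(b)] If $nh_n^2$ is unbounded, there is a model in $\mathcal M$ in which $\sqrt T(\tilde\theta_n-\theta_0)$ is not tight.
\end{enumerate}
\end{theorem}

Theorem~\ref{th3} concerns one driver, which suffices to show that the general condition cannot be weakened. We do not claim it for every non-affine driver. It also shows that (A6) cannot be dropped from Theorem~\ref{th2}(ii). The remaining conditions are sharp for a more elementary reason, involving a covariate.

\begin{theorem}\label{th4}
Let $\alpha\in(0,1]$, $d_Y=1$, $V=1$, $\Theta=(-1,1)$ and $\psi=\theta+x$. Consider the models in which $X$ is deterministic and $\alpha$-H\"older and tends to $0$. In this class, (a) and (b) hold with $nh_n^{1+2\alpha}$ in place of $nh_n^2$.
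\end{theorem}

For $\alpha\le1/2$ these models satisfy the assumptions of Theorem~\ref{th1}. For $\alpha=1$ they satisfy those of both cases of Theorem~\ref{th2}.

\section{Examples}\label{se:ex}

\begin{enumerate}
\item For an SDE $dY_t=\psi(Y_t,\theta)dt+V_tdW_t$ with unknown volatility, Theorem~\ref{th2}(i) applies. The assumptions of Ogihara and Stadje then give efficiency under $nh_n^3\to0$. The same is true of quadratic drivers $\psi_1(X_t,\theta)+\psi_2(X_t,\theta)|V_t|^2$, since $|V_t|^2={\rm tr}\,Z_t$.
\item Consider a nonlinear driver such as $\theta\sqrt z$. Suppose that $Z$ is an It\^o process with coefficients bounded in $L^q$, and that $d\langle M,Z\rangle_t=L_tdt$ with $\|L_t-L_s\|_{q/2}\le C|t-s|^{1/2}$. By It\^o's formula, the conditional expectation in (A6) consists of terms of order $(t-s)^2$ and of terms $E[\int_s^t(M_v-M_s)\otimes L_v\,dv|\F_s]$. In the latter, $L_v$ may be replaced by $L_v-L_s$. Hence (A6) holds.
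\item If $Z$ is a positive Lipschitz function, bounded away from zero, of a stationary fractional Ornstein--Uhlenbeck process with Hurst index $\alpha<1/2$, then Theorem~\ref{th1} can be applied. The estimator does not use $\alpha$.
\end{enumerate}

\section{Proofs}\label{se:proofs}

Section~\ref{ss:approx} bounds the conditional bias of $\hat\psi_i$. Sections~\ref{ss:cons} and \ref{ss:an} deduce Theorems~\ref{th1} and \ref{th2}. Section~\ref{ss:two} constructs two nearly indistinguishable models for a given mesh, and Section~\ref{ss:nec} joins such pairs into models that do not depend on $n$.

\subsection{Approximation of the driver}\label{ss:approx}

Let $a_n=h^\alpha$ in the setting of Theorem~\ref{th1} and $a_n=h$ in that of Theorem~\ref{th2}. In both cases $\sqrt Ta_n\to0$. Write $E_i=E[\,\cdot\,|\F_{t_i}]$.

We first localize. The event $\Omega_\delta=\{Z_t\in\PP_{3\delta}\text{ for all }t\}$ has probability tending to one as $\delta\to0$. Fix $\delta<1$ with $P(\Omega_\delta)>0$. By (A3), $\pi$ is carried by $\{z\ge3\delta I\}$. Take a smooth function $\chi(z)$ with bounded derivatives, equal to $1$ on $\PP_{2\delta}$ and to $0$ outside $\PP_\delta$. Replace $z^{-1}$ by $\chi(z)z^{-1}$, $\psi$ by $\chi\psi$, and $Y$ by $Y_0+\int_0^\cdot(\chi\psi)(U_t,\theta_0)dt+M$, leaving $U$ unchanged. The bounds of (A2) now hold for all $z\ge0$. If $\psi$ is affine in $z$, we keep $\psi$ and $Y$, because the identity $f(z)=2f(z+I)-f(z+2I)$ already extends the bounds.

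\begin{lemma}\label{l1}
Uniformly in $i$,
\[
\|S_i\|_{q/2}\le C,\qquad \big\|1\wedge|\hat Z_i-Z_{t_i}|\big\|_q\le Ch^{\alpha/2},\qquad \|E_iS_i-Z_{t_i}\|_{q/3}\le Ca_n .
\]
Moreover, $A_i=\Delta_iY-\Delta_iM$ satisfies $\|h^{-1}E_iA_i-\psi(U_{t_i},\theta_0)\|_{q/3}\le Ca_n$.
\end{lemma}

\begin{proof}
We have $\|\Delta_iM\|_{2q}\le C\sqrt h$ and $\|A_i\|_q\le Ch$. Therefore
\begin{equation}\label{Sdec}
S_i=h^{-1}\Delta_iM\Delta_iM^\tp+\mathcal R_i,\qquad\|\mathcal R_i\|_{q/2}\le C\sqrt h .
\end{equation}
The first term is $h^{-1}\int_{t_i}^{t_{i+1}}Z_tdt$ plus a martingale difference bounded in $L^q$. By Burkholder's inequality and (A1), its average over the window differs from $Z_{t_i}$ by $O(c_n^{-1/2}+(c_nh)^\alpha)=O(h^{\alpha/2})$ in $L^q$. For the average $\mathcal R$ of the remainders, $\|1\wedge|\mathcal R|\|_q\le\|\mathcal R\|_{q/2}^{1/2}\le Ch^{1/4}$. This proves the first two bounds.

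When $a_n=h^\alpha$, the other two follow from (\ref{Sdec}), (A1) and the mean value theorem. Now assume (A5) and $\alpha=1/2$. Then $A_i=h\psi(U_{t_i},\theta_0)+O(h^{3/2})$ in $L^{q/2}$. Since $E_i\Delta_iM=0$, we get $\|E_i\mathcal R_i\|_{q/3}\le Ch$, and (A5) gives the third bound. For the last, expand $\psi(U_t,\theta_0)$ at $U_{t_i}$. The linear term has conditional mean $O(h)$ by (A5), and the quadratic remainder is $O(h)$ in $L^{q/3}$.
\end{proof}

It follows that $P(\max_i|\hat Z_i-Z_{t_i}|>\delta)\le Cnh^{q\alpha/2}\to0$. As a last modification, we replace $\hat Z_i$ by $Z_{t_i}$ whenever $|\hat Z_i-Z_{t_i}|>\delta$. Then $\hat U_i$ is still $\F_{t_i}$-measurable, and
\begin{equation}\label{pilot}
\|(1+|\hat U_i|)^r\|_q\le C,\qquad\|\hat U_i-U_{t_i}\|_q\le Ch^{\alpha/2}.
\end{equation}
On $\Omega_\delta$, apart from an event of vanishing probability, none of these modifications changes $H_n$, $G_n$ or the integral in (\ref{clt}). They do not change $\Gamma$. It therefore suffices to prove (\ref{clt}) for the modified quantities and then let $\delta\to0$.

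\begin{lemma}\label{l2}
For $l\le3$, uniformly in $i$ and $\theta$,
\[
\|\PT^l\hat\psi_i(\theta)\|_{q/(2K+1)}\le C,\qquad \|E_i\PT^l\hat\psi_i(\theta)-\PT^l\psi(U_{t_i},\theta)\|_{q/8}\le Ca_n .
\]
\end{lemma}

\begin{proof}
The first bound is H\"older's inequality. For the second, we claim that for $1\le k\le K$,
\begin{equation}\label{prod}
E_i\big[(S_i-\hat Z_i)\otimes\cdots\otimes(S_{i+k-1}-\hat Z_i)\big]=(Z_{t_i}-\hat Z_i)^{\otimes k}+O(a_n)\quad\text{in }L^{q/7}.
\end{equation}
For $k=1$ this is Lemma~\ref{l1}. Let $K=3$ and $j\ge i$. By (\ref{Sdec}), (A5) and (A6), $E_j[(S_j-\hat Z_i)\otimes\Delta_jZ]=O(h)$ in $L^{q/4}$. Expand powers of $Z_{t_{j+1}}-\hat Z_i=(Z_{t_j}-\hat Z_i)+\Delta_jZ$, noting that two factors $\Delta_jZ$ contribute $O(h)$. For $k=0,1,2$ this gives
\[
E_j\big[(S_j-\hat Z_i)\otimes(Z_{t_{j+1}}-\hat Z_i)^{\otimes k}\big]=(Z_{t_j}-\hat Z_i)^{\otimes(k+1)}+O(h)\quad\text{in }L^{q/(3+2k)}.
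\]
Successive conditioning, starting from the last factor, proves (\ref{prod}).

Thus, up to $O(a_n)$ in $L^{q/8}$, $E_i\PT^l\hat\psi_i$ is the Taylor polynomial of $\PT^l\psi(X_{t_i},\cdot,\theta)$ at $\hat Z_i$, evaluated at $Z_{t_i}$. The Taylor remainder vanishes in the affine case. Otherwise it is $O(h^{(K+1)\alpha/2})=O(a_n)$ by (\ref{pilot}).
\end{proof}

Let $\phi$ be continuous with $|\phi(u)|\le C(1+|u|)^r$. Let $\mathcal E_i$ denote either $h^{-1}A_i-\psi(U_{t_i},\theta_0)$ or $\PT^l\hat\psi_i(\theta)-\PT^l\psi(U_{t_i},\theta)$. The variables $\phi(\hat U_i)^\tp\mathcal E_i$ are $\F_{t_{i+3}}$-measurable and bounded in $L^2$. Their $\F_{t_i}$-conditional means are $O(a_n)$ in $L^1$. After these means are subtracted, terms at least three indices apart are orthogonal. Hence
\begin{equation}\label{key}
\Big\|\frac1n\sum_i\phi(\hat U_i)^\tp\mathcal E_i\Big\|_1\le C(a_n+n^{-1/2}).
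\end{equation}

\subsection{Proof of consistency}\label{ss:cons}

Let $f(u,u')$ be continuous with $|f|\le C(1+|u|+|u'|)^{2r}$. By (A1), (\ref{pilot}), uniform integrability and (A3),
\[
\frac1n\sum_if(\hat U_i,U_{t_i})\overset{P}\to\int f(u,u)\,\pi(du).
\]
Also, $T^{-1}\sum_i\phi(\hat U_i)^\tp\Delta_iM=O(T^{-1/2})$ in $L^{q/2}$ by the Burkholder--Davis--Gundy inequality. Put
\[
\mathcal H(\theta)=\int\psi(u,\theta)^\tp z^{-1}\Big(\psi(u,\theta_0)-\frac12\psi(u,\theta)\Big)\pi(du).
\]
These facts and (\ref{key}) show that, for each $\theta$,
\[
T^{-1}\PT^lH_n\overset{P}\to\PT^l\mathcal H\quad(l\le1),\qquad T^{-1}\PT^lG_n\overset{P}\to\PT^{l+1}\mathcal H\quad(l\le2).
\]
The left-hand sides are bounded in $L^{q/(2K+2)}$, uniformly in $n$ and $\theta$. So the convergence holds in $L^s(P\otimes d\theta)$ for some $s>d$. By Sobolev's inequality, $T^{-1}H_n$, $T^{-1}G_n$ and $T^{-1}\PT G_n$ converge uniformly on $\bar\Theta$, in probability. By (A4), $\theta_0$ is the only maximizer of $\mathcal H$. Hence $\bar\theta_n\overset{P}\to\theta_0$.

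We have $\PT\mathcal H(\theta_0)=0$ and $\PT^2\mathcal H(\theta_0)=-\Gamma$. With probability tending to one, the map $\theta\mapsto\theta+\Gamma^{-1}G_n(\theta)/T$ is therefore a $\frac12$-contraction of a small fixed closed ball around $\theta_0$ into itself. Its fixed point is the only zero of $G_n$ in the ball, and lies within $2|\Gamma^{-1}G_n(\theta_0)|/T=o_P(1)$ of $\theta_0$. Since $\bar\theta_n$ is consistent, this zero is $\hat\theta_n$ with probability tending to one. Thus $\hat\theta_n\overset{P}\to\theta_0$. \qed

\subsection{Proof of asymptotic normality}\label{ss:an}

Let $g(u)=\chi(z)z^{-1}\PT\psi(u,\theta_0)$. By (\ref{key}),
\[
\frac{G_n(\theta_0)}{\sqrt T}=\frac1{\sqrt T}\sum_ig(\hat U_i)^\tp\Delta_iM+O_P(\sqrt Ta_n+\sqrt h).
\]
By (A1), (\ref{pilot}) and It\^o's isometry, the first term is $T^{-1/2}\int_0^Tg(U_t)^\tp dM_t+o_P(1)$. The bracket of this integral, $T^{-1}\int_0^Tg(U_t)^\tp Z_tg(U_t)dt$, tends to $\Gamma$ in probability. The central limit theorem for continuous martingales gives the limit $N(0,\Gamma)$. Finally, Section~\ref{ss:cons} yields
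\[
0=T^{-1/2}G_n(\theta_0)-(\Gamma+o_P(1))\sqrt T(\hat\theta_n-\theta_0).
\]
This proves Theorems~\ref{th1} and \ref{th2}. \qed

\subsection{Two models with nearly the same observations}\label{ss:two}

Let $W$ be five-dimensional, and consider
\begin{equation}\label{sys}
\begin{aligned}
dY^1_t&=-Y^1_tdt+dW^1_t+dW^4_t,\\
dY^2_t&=-Y^2_tdt+\beta_tdW^1_t+\sigma_tdW^2_t,\\
dY^3_t&=(-Y^3_t+\theta+\cos\beta_t)dt+dW^3_t,
\end{aligned}
\end{equation}
with $Y_0=0$ and $\sigma\ge1$. Here $Z_{12}=\beta$, $Z\ge\frac23I$ and $(Z^{-1})_{33}=1$. So the driver is (\ref{driver}) and $\Gamma=1$.

For small $h$ and $\kappa\in(0,1/4]$, put
\[
\ep=\kappa\sqrt h,\qquad\lambda=\kappa^{4/5}h,\qquad\varrho=nh^2\kappa^{12/5}.
\]
Assume $\varrho\le1$, which implies $n\le\ep^{-4}$. From now on, $O(a)$ denotes a variable whose $L^p$ norm is at most $C_pa$ for every $p$. Constants do not depend on $n$, $h$ or $\kappa$.

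We use the chain rule and Pinsker's inequality for the relative entropy KL. We also use that, if ${\rm KL}(P_k\|Q_k)$ is bounded, events of vanishing $Q_k$-probability have vanishing $P_k$-probability.

\medskip\noindent{\bf One sampling step.}
On $[t_i,t_{i+1}]$ use the time $u=(e^{2(t-t_i)}-1)/(2\bar h)\in[0,1]$, where $\bar h=(e^{2h}-1)/2$. In this time the processes $\bar h^{-1/2}\int_{t_i}^te^{s-t_i}dW^k_s$ are independent Brownian motions. Call the first two $B$ and $B'$, and call the terminal values of the next two $w$ and $w'$. Then $\bar h^{-1/2}(e^hY_{t_{i+1}}-Y_{t_i})=(b+w',y,x)^\tp$, where
\begin{equation}\label{step}
b=B_1,\qquad y=\int_0^1\beta\,dB+\int_0^1\sigma\,dB',\qquad x=\tau\Big(\theta+\int_0^1\cos\beta\,d\mu\Big)+w .
\end{equation}
Here $\tau=(e^h-1)/\sqrt{\bar h}\asymp\sqrt h$, and $\mu$ is a deterministic probability measure. The noise $w'$ plays no other role, so it is enough to compare the laws of the triples $(b,y,x)$.

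\medskip\noindent{\bf Two ideal schemes.}
For $j\in\{0,1\}$, let $\sigma_0=\sqrt{1+\ep}$, $\sigma_1=1$, and
\[
R^0_u=B_uB'_u,\qquad R^1_u=-2\int_0^u(1-2s)B_s\,dB'_s-2\int_0^u(1-s)B'_s\,dB_s .
\]
Set $J=\sigma_jB'_1+\ep\int_0^1R^j\,dB$. Given $B$, these variables are Wiener integrals in $B'$, and so are centered and jointly Gaussian. Integration by parts and It\^o's isometry give
\begin{equation}\label{cov}
\Cov(R^0_u,B'_1|B)=uB_u,\qquad\Cov(R^1_u,B'_1|B)=-2u(1-u)B_u,\qquad E[(R^1_1)^2]=1 .
\end{equation}
Thus $\Xi=\Var(R^1_1|B)-b^2$ is a centered double Wiener integral of $B$ with bounded kernel. Let $\Xi_u=E[\Xi|B_s,\,s\le u]$.

Scheme $j$ has a state $(m,D)$, started at $m_0=0$ and $D_0\sim N(0,j\ep)$. We think of $m$ as a forecast of $\beta$ and of $D$ as its hidden error. A step uses fresh noise $(B,B',w)$ and sets
\begin{gather*}
\Lambda_u=D(1-\ep\Xi_u/2)+\ep R^j_u,\qquad
\eta=\int_0^1\Lambda\,dB+\sigma_jB'_1=D\int_0^1(1-\ep\Xi_u/2)\,dB_u+J,\\
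y=mb+\eta,\qquad m^+=(1-\lambda)m+\ep b\eta .
\end{gather*}
The next state is $(m^+,D^+)$. It remains to define $D^+$ and $x$, through an intermediate variable $D^*$.

For $j=0$, put $D^*=D^+=0$ and $x=\tau\cos m+w$. Call the step \emph{good} if $\Var(J|B)\ge1/2$. Note that $\Lambda_1-\ep b\eta=\ep b(B'_1-J)=O(\ep^2)$.

For $j=1$, suppose that $D\sim N(0,\ep)$ is independent of the noise. Given $B$, the pair $(\Lambda_1,\eta)$ is centered Gaussian. We have $\Cov(R^1_1,B'_1|B)=0$, and the choice of $\Xi$ gives
\[
\Var(\eta|B)=1+O(\ep),\quad\Cov(\Lambda_1,\eta|B)=\ep b+O(\ep^2),\quad\Var(\Lambda_1|B)=\ep+\ep^2b^2+O(\ep^3).
\]
Let $\mathsf k(B)$ be the regression coefficient of $\Lambda_1$ on $\eta$, and $\mathsf s(B)^2$ the residual variance. On $\{\Var(J|B)\ge1/2\}$ we get $\mathsf k=\ep b+O(\ep^2)$ and $\mathsf s^2=\ep+O(\ep^3)$. Call the step \emph{good} if $\Var(J|B)\ge1/2$ and $\mathsf s^2\ge\ep/2$. On a good step put $D^*=\sqrt\ep(\Lambda_1-\mathsf k\eta)/\mathsf s$. Otherwise draw $D^*\sim N(0,\ep)$ independently. Then $D^*\sim N(0,\ep)$ is independent of $(B,\eta)$. On a good step, whatever the value of $D$,
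\begin{equation}\label{Dstar}
|D^*-\Lambda_1+\ep b\eta|\le O(\ep^2)(|\Lambda_1|+|\eta|),
\end{equation}
where the factor $O(\ep^2)$ depends only on $B$. In both schemes a step fails to be good with probability at most $C_N\ep^N$, for every $N$.

Still for $j=1$, let $[v]$ be the projection of $v$ onto $[-\ep^{2/5},\ep^{2/5}]$. Let $\mathsf c=1-\ep/2+O(\ep^2)$ be the mean of $\cos[\,\cdot\,]$ under $N(0,\ep)$. Put
\[
F(v)=\cos(m+[v])-\mathsf c\cos m,\qquad x=\tau\cos m+\tau F(D^*)+w .
\]
The function $F$ is centered under $N(0,\ep)$, is bounded by $2$, and has Lipschitz constant at most $\ell=1\wedge(|m|+\ep^{2/5})$. The conditional law of $D^*$ given $(m,x)$ has a density with respect to $N(0,\ep)$. The logarithm of this density is Lipschitz with constant $L=\tau\ell(|x-\tau\cos m|+2\tau)$. By monotonicity of likelihood ratios, this law lies stochastically between $N(-\ep L,\ep)$ and $N(\ep L,\ep)$. Let $D^+$ be the image of $D^*$ under the increasing map that carries this law to $N(0,\ep)$. Then
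\begin{equation}\label{Dplus}
|D^+-D^*|\le\ep\tau\ell\,(|x-\tau\cos m|+2\tau).
\end{equation}

By induction, $D_i\sim N(0,j\ep)$ is independent of the earlier outputs $(b,\eta,x)$. So each pair $(b_i,\eta_i)$ is independent of the earlier outputs and has a fixed law $\nu_j$. Let $Q_j$ be the law of $(b_i,\eta_i,x_i)_{i<n}$. Let $Q_j'$ be the law obtained when the term $\tau F(D^*)$ is omitted from $x$, so that $Q_0'=Q_0$. In both schemes, $y_i$ is the same function of the outputs.

\begin{lemma}\label{l3}
The Hellinger distance between $\nu_0$ and $\nu_1$ is at most $C\ep^2$, and ${\rm KL}(Q_1\|Q_1')\le C\varrho$. Consequently $\|Q_0-Q_1\|_{TV}\le C\sqrt\varrho$.
\end{lemma}

\begin{proof}
Given $B$, $\eta$ is centered Gaussian. By (\ref{cov}), its variance is $v=1+\ep\mathsf q_j+O(\ep^2)$, where
\[
\mathsf q_0=1+2\int_0^1uB_u\,dB_u,\qquad\mathsf q_1=b^2-4\int_0^1u(1-u)B_u\,dB_u .
\]
Since $E[\int_0^1f(u)B_udB_u|b]=(b^2-1)\int_0^1uf(u)du$, we obtain the key identity
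\begin{equation}\label{match}
E[\mathsf q_0|b]=E[\mathsf q_1|b]=1+\tfrac23(b^2-1).
\end{equation}
Replacing $v$ by $1$ when $|v-1|>1/2$ changes $\nu_j$ by at most $C_N\ep^N$ in total variation. For $|v-1|\le1/2$, the Hermite expansion shows that the density of $N(0,v)$ relative to $N(0,1)$ is $1+\frac12(v-1)(\eta^2-1)$, up to an $L^2$ error of at most $C(v-1)^2$. Hence the density of $\nu_j$ relative to $N(0,I_2)$ is $1+\mathsf a+\mathsf r_j$, where
\[
\mathsf a=\tfrac\ep2E[\mathsf q_j|b](\eta^2-1),\qquad\|\mathsf r_j\|_{L^2}\le C\ep^2 .
\]
By (\ref{match}), $\mathsf a$ does not depend on $j$. The elementary inequality $|\sqrt{1+\mathsf a+\mathsf r}-1-\mathsf a/2|\le C(\mathsf a^2+|\mathsf r|)$ proves the first claim. It follows that $\|Q_0'-Q_1'\|_{TV}\le C\sqrt n\ep^2\le C\sqrt\varrho$.

Given the preceding outputs and $(b_i,\eta_i)$, the $\chi^2$-divergence between the laws of $x_i$ under $Q_1$ and $Q_1'$ is
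\[
E\,e^{\tau^2F(D)F(D')}-1\le C\tau^4\big(EF(D)^2\big)^2\le Ch^2\ep^2\ell^4 ,
\]
where $D,D'$ are independent $N(0,\ep)$ variables. The variables $b_i\eta_i$ are i.i.d.\ and centered, so $m_i=O(\ep/\sqrt\lambda)=O(\kappa^{3/5})$. Thus $E\ell^4\le C\kappa^{8/5}$, and the chain rule gives ${\rm KL}(Q_1\|Q_1')\le Cnh^3\kappa^{18/5}\le C\varrho$.
\end{proof}

\noindent{\bf Realization in continuous time.}
Model $j$ is (\ref{sys}) with $\sigma=\sigma_j$, $\beta_0=D_0$ and $\theta=j\ep/2+\vartheta$, where $T\vartheta^2\le1$. At time $t_i$ we have a state $(m,D)$ and a tracking error $e=e_i=\beta_{t_i}-m-D$. During the next step we set
\begin{equation}\label{beta}
\beta_u=m+\Lambda_u+(1-u)e .
\end{equation}
Then (\ref{step}) gives $y=mb+\eta+\xi$, with $\xi=e\int_0^1(1-u)dB_u$. If the step is good, let
\[
\tilde B'_u=B'_u+\xi\,\frac{\Cov(B'_u,J|B)}{\Var(J|B)} .
\]
This shift adds $\xi$ to $J$. So the ideal scheme driven by $(B,\tilde B')$ returns the actual value of $y$. Next, define $\tilde w=w+\xi'$ so that the scheme driven by $(B,\tilde B',\tilde w)$ also returns the actual value of $x$. Update the state by the ideal rule with this shifted noise. If the step is not good, make no shift.

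We \emph{stop} at the first $t_i$ at which $|D_i|>\ep^{2/5}$, or $|e_i|>\ep$, or the preceding step was not good. From then on, (\ref{beta}) is replaced by $\beta_u=(1-\lambda u)\beta_{t_i}$ on each step, and the ideal scheme continues without shifts. The process $\beta$ is continuous. It is a non-anticipating functional of $(D_0,W^1,W^2,Y^3)$ that does not involve $\vartheta$.

\begin{lemma}\label{l4}
In both models $\beta_t=O(\kappa^{2/5})$, and $\beta$ is an It\^o process with coefficients $O(1)$. The relative entropy of the first $n$ shifted noises with respect to independent unshifted noises, given $D_0$, is at most $C(\varrho+T\vartheta^2)$. The probability of stopping by time $T$ tends to $0$ as $h\to0$.
\end{lemma}

\begin{proof}
Consider a good step that begins before stopping; all bounds are restricted to this event. Then $|D|\le\ep^{2/5}$, $|e|\le\ep$ and $\xi=O(\ep)$, so the shift changes $\Lambda_1-\ep b\eta$ by $O(\ep^2)$. We have $\beta_{t_{i+1}}=m+\Lambda_1$ and $|x-w|\le C\tau$. By (\ref{Dstar}), its analogue for $j=0$, and (\ref{Dplus}),
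\[
e_{i+1}=\lambda m+O(\ep^2)+(D^*-D^+),\qquad|D^*-D^+|\le C\kappa h\,\ell\,(1+|w|).
\]
Since $|m-\beta_{t_i}|\le2\ep^{2/5}$ and $\Lambda_1=O(\ep^{2/5})$, we may write
\[
e_{i+1}=\lambda\beta_{t_{i+1}}+\zeta_{i+1},\qquad\|\zeta_{i+1}\|_p\le C_ph\big(\kappa^{6/5}+\kappa\|1\wedge|\beta_{t_i}|\|_p\big).
\]
The same bound holds for $\zeta_0=-\lambda D_0$. By (\ref{beta}),
\[
\beta_{t_{i+1}}=(1-\lambda)\beta_{t_i}-\zeta_i+(\Lambda_1-D)
\]
on every step, with the last two terms absent after stopping. The last term is a martingale difference of size $O(\ep)$. Burkholder's inequality gives
\[
\sup_i\|\beta_{t_i}\|_p\le C_p\Big(\sqrt\ep+\frac\ep{\sqrt\lambda}+\frac{\sup_i\|\zeta_i\|_p}\lambda\Big)\le C_p\Big(\kappa^{2/5}+\kappa^{1/5}\sup_i\|1\wedge|\beta_{t_i}|\|_p\Big).
\]
Applying this twice yields $\beta_{t_i}=O(\kappa^{2/5})$, and then $e_i=O(\kappa^{6/5}h)$. In real time, (\ref{beta}) thus has drift $O(\kappa^{6/5})$ and diffusion coefficient $O(\kappa)$. After stopping, the drift is $O(\kappa^{4/5})$. This proves the first claim.

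We now have $\xi=O(\kappa^{6/5}h)$. Comparing the two formulas for $x$ gives
\[
\frac{\xi'}\tau=\vartheta+\int_0^1\{\cos\beta_u-\cos(m+[D^*])\}\,\mu(du)+j\Big\{\frac\ep2-(1-\mathsf c)\cos m\Big\}.
\]
The two arguments of the cosine in the integral are $O(\kappa^{2/5})$ and differ by $O(\ep)$. The last bracket is $\frac\ep2(1-\cos m)+O(\ep^2)$. Hence $\xi'=\tau\vartheta+O(\kappa^{7/5}h)$.

Given the past and $B$, the shift of $B'$ is deterministic, with squared Cameron--Martin norm $\xi^2/\Var(J|B)\le2\xi^2$. Given also $B'$, the shift $\xi'$ is deterministic. By the chain rule, the relative entropy is at most $\sum_iE[\xi_i^2+(\xi_i')^2]\le C(\varrho+T\vartheta^2)$.

Finally, recall that $n\le\ep^{-4}$. Steps that are not good have vanishing total probability. So do the events $|e_i|>\ep$, since $e_i=O(\ep^{6/5})$. Under unshifted noise, $P(\max_{i\le n}|D_i|>\ep^{2/5})\le2(n+1)\exp(-\ep^{-1/5}/2)\to0$. The entropy bound transfers this to the shifted noise.
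\end{proof}

\subsection{Proof of necessity}\label{ss:nec}

We use the familiar device of placing a two-point problem at each of a sparse sequence of sample sizes $n_k$. Write $h_k$ and $T_k$ for the corresponding mesh and horizon, with $T_0=0$. Given positive $\delta_k\to0$, we can thin the sequence so that $\sum_k\delta_k<1$, $T_k\ge T_{k-1}+3$, and
\begin{equation}\label{sparse}
T_{k-1}/T_k\to0,\qquad T_{k-1}\delta_k^2\to0,\qquad 1\ge T_k\Big(\sum_{l>k}\delta_l\Big)^2\to0 .
\end{equation}
Let $s_k$ be the first multiple of $h_k$ after $T_{k-1}+2$. For $\bj=(j_k)\in\{0,1\}^{\mathbb N}$, put $\theta(\bj)=\sum_kj_k\delta_k$. Let $\theta_{<k}$ and $\theta_{>k}$ be the parts of this sum before and after the $k$th term.

\begin{lemma}\label{l5}
Let $P_\bj$ be models, depending measurably on $\bj$, with parameters $\theta(\bj)$. Let $\sqrt{T_k}\delta_k\to\gamma\in(0,\infty]$. Suppose that changing $j_k$ alone changes the law of the $n_k$th sample by at most $\mathsf t+o(1)$ in total variation, uniformly in $\bj$, where $\mathsf t<2\Phi(\gamma/2)-1$. Then, for any estimators, $\sqrt{T_k}(\tilde\theta_{n_k}-\theta(\bj))$ fails to converge to $N(0,1)$ under some $P_\bj$. If $\gamma=\infty$, it fails to be tight under some $P_\bj$.
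\end{lemma}

\begin{proof}
Let $p_k(\bj)=P_\bj\{(-1)^{j_k}(\tilde\theta_{n_k}-\theta(\bj))<\delta_k/2\}$. For two sequences differing only in $j_k$, these events are disjoint. So the mean of $p_k$ over independent fair bits is at most $(1+\mathsf t)/2+o(1)$. If the conclusion were false, we would have $p_k(\bj)\to\Phi(\gamma/2)$ for every $\bj$. This contradicts dominated convergence.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{th3}.}
Pass to a subsequence along which $nh^2\to c\in(0,\infty]$, taking $c=\infty$ for (b).
\begin{itemize}
\item If $c=\infty$, take $\kappa=(nh^2)^{-5/11}$ and $a=1$. Then $\kappa\to0$, $\varrho\to0$ and $\sqrt T\ep\to\infty$.
\item If $c<\infty$, take a small constant $\kappa$, to be chosen below, and $a=\kappa$.
\end{itemize}
Let $\delta_k=\ep_k/2$, and thin the sequence as in (\ref{sparse}).

\emph{The models.} Under $P_\bj$, the system (\ref{sys}) has parameter $\theta(\bj)$ and starts with $(\beta,\sigma)=(0,1)$. On $[T_{k-1},T_{k-1}+1]$, the pair $(\beta,\sigma)$ returns linearly to $(0,1)$. It stays there until a preparation interval $[s_k-a\ep_k,s_k]$. If $j_k=0$, then $\sigma^2$ increases linearly to $1+\ep_k$ on this interval. If $j_k=1$, then $d\beta=a^{-1/2}dW^5$ on it, which produces $D_0\sim N(0,\ep_k)$. On $[s_k,T_k]$, called stage $k$, we run model $j_k$ of Section~\ref{ss:two} at mesh $h_k$. We do so with $Y^3-\theta_{<k}$ in place of $Y^3$, so that $\vartheta=\theta_{>k}$. By Lemma~\ref{l4} and (\ref{sys}), all the moment bounds in the definition of $\mathcal M$ hold.

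\emph{Total variation.} Compare the $n_k$th sample with the following reference law. Up to $s_k$, the parameter is $\theta_{<k}$ and there is no preparation in $[s_k-a\ep_k,s_k]$. After $s_k$, the outputs come from an independent ideal scheme $j_k$. By Lemma~\ref{l3}, the reference laws for $j_k=0$ and $j_k=1$ are within $C\sqrt\varrho$ of each other. The relative entropy of the actual experiment with respect to its reference has three parts.

First, before the preparation, $(\beta,\sigma)$ is the same non-anticipating functional of $Y^3$ and the other Wiener components under both laws. Girsanov's theorem bounds this part by $s_k(\theta(\bj)-\theta_{<k})^2/2=o(1)$.

Second, at most $a\ep/h+1$ steps meet the preparation interval. Given $W^5$, the triple (\ref{step}) is Gaussian. The pair $(b,y)$ contributes at most $\frac12E\int_0^1(\beta_u^2+\sigma_u^2-1)du\le\ep/2$ per step, and $x$ contributes at most $Ch\ep^2$. The total is at most $C(a\kappa^2+\ep)$. Since we conditioned on $W^5$, this bound holds jointly with $D_0$.

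Third, stage $k$ contributes at most $C\varrho+o(1)$, by Lemma~\ref{l4} and (\ref{sparse}). Unless stopping occurs, the actual observations of the stage are the ideal outputs of the shifted noise.

By Pinsker's inequality, changing $j_k$ therefore changes the law of the sample by at most $C(\varrho+a\kappa^2)^{1/2}+o(1)$. If $c=\infty$, Lemma~\ref{l5} applies with $\mathsf t=0$ and $\gamma=\infty$. If $c<\infty$, we have $\mathsf t\le C_c\kappa^{6/5}$ and $\gamma=\kappa\sqrt c/2$, so the lemma applies once $\kappa$ is small enough.

\emph{Ergodicity.} It remains to check (A3). If $c=\infty$, then $(\beta_t,\sigma_t)\to(0,1)$ in every $L^p$. Hence $Y$ approaches an Ornstein--Uhlenbeck process in $L^2$, and (A3) follows.

Let $c<\infty$. Under $Q_j'$, the pair $(Y_{t_i},m_i)$, with $\theta_{<k}$ subtracted from $Y^3$, is a Markov chain driven by i.i.d.\ noise:
\[
m^+=(1-\lambda)m+\ep b\eta,\qquad Y^+=e^{-h}\big\{Y+\sqrt{\bar h}\,(b+w',\,mb+\eta,\,\tau\cos m+w)^\tp\big\}.
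\]
Its second moments are bounded. Since $\lambda\le h/2$, two copies driven by the same noise are, after $l$ steps, at $L^2$ distance at most $Ce^{-\lambda l}$ times their initial distance. So the chain has a stationary law $\pi_k^j$. The average of a bounded Lipschitz $f$ over $l$ steps is within $C_f(\lambda l)^{-1/2}$ of $\pi_k^j(f)$ in $L^2$. By Lemma~\ref{l3},
\[
|\pi_k^0(f)-\pi_k^1(f)|\le C_f(e^{-\lambda l}+\sqrt l\,\ep^2),
\]
which tends to $0$ for $l=\lceil\ep^{-3}\rceil$. By tightness we may choose the subsequence, before constructing the models, so that $\pi_k^0$ and $\pi_k^1$ converge weakly to one limit.

Here $\lambda l$ is the constant $\kappa^{4/5}$ times the elapsed time. So averages over initial segments of stage $k$, of lengths tending to infinity, converge in probability to this limit under $Q'_{j_k}$. The entropy bounds transfer the convergence first to $Q_{j_k}$ and then to $P_\bj$. Before stopping, $|\beta_{t_i}-m_i|\le2\ep^{2/5}$. Moreover, $(Y,\beta)$ varies by $O(\sqrt h)$ within a step, $\sigma_t\to1$, and $\theta_{<k}\to\theta(\bj)$. Thus the occupation measures of $(Y,Z)$ over these segments converge to a single law $\pi$. Finally, for $T_{k-1}\le t\le T_k$, the interval $[0,t]$ consists of stage $k-1$, an initial segment of stage $k$, and a set of length $o(t)$. This proves (A3). \qed

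\medskip\noindent{\bf Proof of Theorem~\ref{th4}.}
Choose a subsequence along which $nh^{1+2\alpha}$ has a limit in $(0,\infty]$, infinite for (b). Let $\delta_k=h_k^\alpha/2$ and impose (\ref{sparse}). Put $X_t=(1-j_k)h_k^\alpha\sin^2(\pi t/h_k)$ on $[s_k,T_k]$, and $X_t=0$ elsewhere. This function is $\alpha$-H\"older and tends to $0$.

Changing $j_k$ changes neither the observed values of $X$ in the $n_k$th sample nor the law of the increments of $Y$ after $s_k$. Before $s_k$ it changes the drift by $\delta_k$, at an entropy cost of $s_k\delta_k^2/2\to0$. Lemma~\ref{l5} applies with $\mathsf t=0$. \qed

\end{document}
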